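\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\z}{\zeta}
\newcommand{\e}[1]{\mathrel{\overset{#1}{\rule[0.5ex]{1.6em}{0.4pt}}}}

\title[Rank 2 Nichols algebras of diagonal type]{A short proof of the classification of rank 2 Nichols algebras of diagonal type in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
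We reprove the theorem of Wang and Heckenberger on rank two Nichols algebras of diagonal type with a finite root system, using one contraction rule for integer sequences and six equations which do not depend on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Nichols algebras go back to the work of W.~Nichols on bialgebras of type one \cite{Ni}. They include the positive parts of quantized enveloping algebras \cite{Ro}, and they are the starting point of the method of N.~Andruskiewitsch and H.-J.~Schneider for classifying pointed Hopf algebras \cite{AS}. For a diagonal braiding, a theorem of V.~Kharchenko \cite{Kh} provides a homogeneous Poincar\'e--Birkhoff--Witt basis. The degrees of its generators are the positive roots, and I.~Heckenberger \cite{H06} showed that they are controlled by a Weyl groupoid. One wants to know which braidings have only finitely many roots.

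In characteristic zero this was answered in \cite{H08} for rank two and in \cite{H09} for all ranks; see also the textbook \cite[Chapter~15]{HS20}. J.~Wang and I.~Heckenberger \cite[Theorem~5.1]{WH} settled rank two in positive characteristic. They describe the finite Cartan graphs of rank two by sequences attached to triangulated polygons, and show that certain short subsequences are unavoidable. Then they solve for the braiding in more than thirty cases, many of which depend on the characteristic.

This paper gives a simpler proof of their full theorem, including the description of the exchange graphs; see Theorem~\ref{main}. There are three simplifications.
\begin{itemize}
\item Finiteness is read off directly from a three-term recursion. One rule, the deletion of the coefficients equal to $1$, serves for both directions of the classification. Triangulations, the positivity of roots and the criteria \cite[Theorems~4.10 and~4.15]{WH} are not needed.
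\item A vertex labeled $-1$ is described by the labels $x,y$ of its two neighbors. In these coordinates, three families of subsequences which are treated one after the other in \cite{WH} lead to the same six equations~\eqref{six}.
\item These equations are solved by roots of cyclotomic polynomials instead of primitive roots of unity, so one table covers all characteristics. A single family remains whose sequence depends on the characteristic $p$. It contracts to the constant $p-7$ or $p-5$, and this explains the exceptional example for $p=7$.
\end{itemize}

Several ideas are taken from earlier work. The deletion of an entry $1$ is due to J.H.~Conway and H.S.M.~Coxeter \cite{CC}, and it was applied to Weyl groupoids by M.~Cuntz and I.~Heckenberger \cite{CH}. Cuntz \cite{Cu} deletes all such entries at once in order to find unavoidable subsequences. The recursion for Dynkin diagrams in Section~\ref{chains} is found in \cite{H08,Cu}. The strategy of unavoidable subsequences and the bounds in Lemma~\ref{twice} come from \cite[Theorem~4.6]{WH}. All of this is proved below in the form needed. We quote only two general facts on Nichols algebras, Theorem~\ref{general} and formula~\eqref{rosso}, both of which are also quoted in \cite{WH}.

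Section~\ref{graphs} encodes the Weyl groupoid in a labeled path and a sequence of integers. Section~\ref{sequences} treats the contraction of such sequences. The classification is stated and proved in Section~\ref{classification}.

We work over a field $\Bbbk$ of characteristic $p>0$. We write $\Phi_n$ for the $n$-th cyclotomic polynomial, $(\alpha_1,\alpha_2)$ for the standard basis of $\Z^2$, and $(j)_q=1+q+\dots+q^{j-1}$. For $q\in\Bbbk^*$ let $N(q)=\inf\{j\ge1\mid (j)_q=0\}$. Thus $N(q)$ is the order of $q$ if $q\ne1$, and $N(1)=p$.

\section{Cartan graphs for Nichols algebras}\label{graphs}

Let $V$ be a vector space with basis $v_1,v_2$ and braiding $v_i\otimes v_j\mapsto q_{ij}v_j\otimes v_i$, where $q_{ij}\in\Bbbk^*$. We realize $M=(\Bbbk v_1,\Bbbk v_2)$ as a pair of Yetter--Drinfel'd modules over an abelian group. Its \emph{Dynkin diagram} is the triple $\cD=(q_{11},q_{12}q_{21},q_{22})$, drawn as two labeled vertices and a labeled edge. The reversed triple is denoted by $\tau\cD$.

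Let $\{i,j\}=\{1,2\}$. The pair $M$ is \emph{$i$-finite} if there is a largest integer $c$ with $(\ad v_i)^c(v_j)\ne0$ in the Nichols algebra $\cB(V)$. In that case put $a^M_{ij}=-c$, and define $s_i^M\in\mathrm{Aut}(\Z^2)$ by $\alpha_i\mapsto-\alpha_i$, $\alpha_j\mapsto\alpha_j+c\alpha_i$. The \emph{reflection} $R_i(M)$ has $i$-th entry $(\Bbbk v_i)^*$ and $j$-th entry $\Bbbk(\ad v_i)^c(v_j)$. One says that $M$ \emph{admits all reflections} if $R_1$ and $R_2$ can be iterated without restriction.

Assume that this holds. The isomorphism classes $[P]$ of the resulting pairs $P$ are the points of the semi-Cartan graph $\cC(M)$. They are also the objects of the groupoid $\cW(M)$, whose morphisms are generated by the triples $([R_i(P)],s_i^P,[P])$. The set $\Delta^{[M]\,\mathrm{re}}$ of \emph{real roots} consists of the images of $\alpha_1,\alpha_2$ under the morphisms with target $[M]$. Identifying points with the same Dynkin diagram gives the small semi-Cartan graph $\cC_s(M)$. In its \emph{exchange graph}, two distinct points are joined by an edge labeled $i$ if $R_i$ interchanges them.

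Finally, $\cB(V)$ is \emph{decomposable} if, as an $\mathbb N_0^2$-graded Yetter--Drinfel'd module, it is an ordered tensor product of Nichols algebras $\cB(W_l)$ of finite-dimensional irreducible graded modules $W_l$. Then $\Delta^{[M]}$ is the set of all $\pm\deg W_l$.

\begin{Theorem}[{\cite[Lemma~5.1, Theorem~6.11, Corollary~6.12]{HS10}, \cite[Corollary~6.16]{HS13}}]\label{general}
The algebra $\cB(V)$ is decomposable with finite $\Delta^{[M]}$ if and only if $M$ admits all reflections and $\Delta^{[M]\,\mathrm{re}}$ is finite.
\end{Theorem}

This theorem holds in any rank and involves no classification.

\subsection{The chain of a diagonal braiding}\label{chains}

For $q,r\in\Bbbk^*$ let
\[
m(q,r)=\inf\{j\ge0\mid (j+1)_q\,(q^jr-1)=0\}.
\]
By \cite[Lemma~3.7]{AS}, the pair $M$ is $i$-finite if and only if $m(q_{ii},q_{12}q_{21})<\infty$, and then
\begin{equation}\label{rosso}
-a^M_{ij}=m(q_{ii},q_{12}q_{21}).
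\end{equation}

\begin{Lemma}\label{AB}
Let $c\ge0$ be an integer. Then $m(q,r)=c$ if and only if one of the following holds:
\begin{enumerate}
\item[(A)] $q^cr=1$, $c<N(q)$, and $r\ne1$ unless $c=0$;
\item[(B)] $N(q)=c+1$ and $r^{c+1}\ne1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $r=1$, then $m(q,r)=0$ and the claim is clear. Let $r\ne1$. If $r$ is a power of $q^{-1}$ with a non-negative exponent, then $q\neq1$, there is a unique such exponent below $N(q)$, and it equals $m(q,r)$. Otherwise $m(q,r)=N(q)-1$. For finite $N(q)$, the powers of $q$ are exactly the solutions of $t^{N(q)}=1$, also when $q=1$. This gives (A) and (B).
\end{proof}

For $\alpha=a\alpha_1+b\alpha_2$ put $V_\alpha=(\Bbbk v_1)^{\otimes a}\otimes(\Bbbk v_2)^{\otimes b}$, where negative exponents denote duals. Let $(V_\alpha,V_\beta)$ have the Dynkin diagram $(q,r,t)$, and let $c=m(q,r)<\infty$. By \eqref{rosso}, its first reflection is isomorphic to $(V_{-\alpha},V_{\beta+c\alpha})$. The braiding is multiplicative in each index, so the new diagram is
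\begin{equation}\label{reflect}
\big(q,\ q^{-2c}r^{-1},\ tq^{c^2}r^c\big)=
\begin{cases}
(q,\ r,\ t)&\text{in case (A)},\\
(q,\ q^2r^{-1},\ tqr^c)&\text{in case (B)}.
\end{cases}
\end{equation}
It satisfies the same condition (A) or (B) with the same $c$. Hence reflecting once more gives back $(V_\alpha,V_\beta)$. The same applies to $R_2$.

Start with $M_0=M$, $\beta_0=-\alpha_2$, $\beta_1=\alpha_1$, and apply $R_1$ and $R_2$ alternately in both directions. The process never stops if and only if $M$ admits all reflections. It then yields vectors $\beta_k$ and integers $c_k\ge0$ with
\begin{equation}\label{rec}
\beta_{k-1}+\beta_{k+1}=c_k\beta_k\qquad(k\in\Z),
\end{equation}
and pairs $M_k$ with entries $V_{-\beta_k}$ and $V_{\beta_{k+1}}$, the one with odd index standing first. The pairs $M_{k-1}$ and $M_k$ are interchanged by the reflection in the entry $V_{\pm\beta_k}$. Their Dynkin diagrams fit together into a path
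\[
\cdots\e{}q_{k-1}\e{r_{k-1}}q_k\e{r_k}q_{k+1}\e{}\cdots,
\qquad c_k=m(q_k,r_{k-1})=m(q_k,r_k),
\]
which we call the \emph{chain} of $M$. By \eqref{reflect}, any one of its diagrams determines the chain, by the same rule in both directions.

We call the vertex $k$ a \emph{mirror} if (A) holds there. The chain is symmetric about each mirror. At any other vertex,
\begin{equation}\label{B}
N(q_k)=c_k+1,\qquad r_k^{c_k+1}\ne1,\qquad r_{k-1}r_k=q_k^2,\qquad q_{k+1}=q_{k-1}q_kr_{k-1}^{c_k},
\end{equation}
and the same holds for the reversed chain.

\begin{Proposition}\label{finite}
Let $M$ admit all reflections. If one of $\cW(M)$, $\Delta^{[M]\,\mathrm{re}}$ and $\{\beta_k\mid k\in\Z\}$ is finite, then all three are.
\end{Proposition}

\begin{proof}
Let $T_k\in\mathrm{Aut}(\Z^2)$ send $\alpha_1,\alpha_2$ to $-\beta_k,\beta_{k+1}$, taken in the order of the entries of $M_k$. If $l=k\pm1$ and $M_l\cong R_i(M_k)$, then $s_i^{M_k}=T_l^{-1}T_k$. So the morphisms of $\cW(M)$ are the triples $([M_l],T_l^{-1}T_k,[M_k])$, and the real roots are the $\pm\beta_k$. Since $T_k$ and $[M_k]$ depend only on $\beta_k$, $\beta_{k+1}$ and the parity of $k$, the claim follows.
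\end{proof}

\section{Sequences of finite type}\label{sequences}

Let $c=(c_k)_{k\in\Z}$ be a sequence of integers. Take a solution of \eqref{rec} for which $(\beta_0,\beta_1)$ is a basis of $\Z^2$. Then any two consecutive $\beta_k$ form a basis. We say that $c$ is \emph{of finite type} if the $\beta_k$ take only finitely many values. This does not depend on the solution, and it is unaffected by shifting or reversing $c$. A periodic sequence is denoted by one of its periods.

\begin{Definition}
An index $k$ is an \emph{ear} if $c_k=1$. Assume that no two ears are adjacent. The \emph{contraction} $c'$ of $c$ is obtained by deleting all ears and lowering each remaining entry by the number of ears adjacent to it. We write $c\to c'$.
\end{Definition}

\begin{Lemma}\label{contract}
\begin{enumerate}
\item If $c\to c'$, then $c$ is of finite type if and only if $c'$ is.
\item The constant sequences $(0)$ and $(1)$ are of finite type.
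\item If $c_k\ge2$ for all $k$, then $c$ is not of finite type.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) At an ear, $\beta_k=\beta_{k-1}+\beta_{k+1}$. Substituting this into the neighboring equations shows that the remaining vectors solve the recursion for $c'$. Consecutive ones still form a basis, and each deleted vector is a sum of two remaining ones.

(2) The solutions have period $4$ and $6$, respectively.

(3) Let $b_k$ be the coefficient of $\beta_1$ when $\beta_k$ is written in the basis $(\beta_0,\beta_1)$. By induction, $b_{k+1}-b_k\ge b_k-b_{k-1}\ge1$ for all $k\ge1$.
\end{proof}

Call $k$ \emph{critical} if $c_k=2$ and $k$ is adjacent to an ear, or if $c_k=3$ and $k$ lies between two ears.

\begin{Lemma}\label{twice}
Assume that all $c_k$ are positive and no two ears are adjacent. Assume also that, up to reversal, every critical index is the bold entry of a consecutive subsequence
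\[
(a,\mathbf2,1,b)\quad\text{or}\quad(b',1,\mathbf3,1,b),\qquad a\ge4,\quad b,b'\ge6.
\]
Then $c$ is not of finite type.
\end{Lemma}

\begin{proof}
The ears of $c'$ are the critical indices, and its other entries are at least $2$. An index $k$ which is adjacent in $c'$ to a critical index has $c_k\ge4$, so it is not critical. Hence a second contraction $c'\to c''$ is defined, and it changes only the entries at such indices $k$. In the two contractions together, $c_k$ loses at most $2$ on each side. It loses $2$ on a side only if it is followed there by an ear and a critical index, and then $c_k\ge6$. Thus all entries of $c''$ are at least $2$, and Lemma~\ref{contract} applies.
\end{proof}

\section{Classification of rank two Nichols algebras of diagonal type}\label{classification}

Each row of Table~\ref{list} is a labeled path. A Dynkin diagram \emph{occurs} in the row if, up to $\tau$, it consists of two adjacent vertices and the edge between them. The parameters $q,q'$ lie in $\Bbbk^*$, and $\z\in\Bbbk$ is a root of $\Phi_n$. Thus $\z$ has order $n$ if $p\nmid n$, and order $n/p$ in the remaining cases allowed by the table.

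\begin{Theorem}[Wang--Heckenberger]\label{main}
For a two-dimensional braided vector space $V$ of diagonal type over $\Bbbk$, with associated pair $M$ and Dynkin diagram $\cD$, the following are equivalent:
\begin{enumerate}
\item $\cB(V)$ is decomposable and $\Delta^{[M]}$ is finite;
\item $\cD$ occurs in Table~\ref{list};
\item $M$ admits all reflections and $\cW(M)$ is finite.
\end{enumerate}
Suppose that $\cD$ occurs in a given row. Number the vertices of the row alternately by $1$ and $2$, in agreement with $\cD$, and let $\cD_1,\dots,\cD_d$ be its diagrams from left to right. Then these are the points of $\cC_s(M)$. The exchange graph is the path through $\cD_1,\dots,\cD_d$, with each edge labeled by the number of the vertex shared by its two diagrams. There are two exceptions. In row~$6$ with $q=-\z^{-1}$ there is only one point. In row~$8$ the exchange graph is the cycle through $\cD_1,\dots,\cD_5,\tau\cD_1,\dots,\tau\cD_5$, with alternating labels.
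\end{Theorem}

\begin{table}[t]
\centering\small
\caption{The Dynkin diagrams in all characteristics. The period of $(c_k)$ begins at the leftmost vertex.}\label{list}
\renewcommand{\arraystretch}{1.6}
$\begin{array}{r|l|c|l|l}
&\text{Dynkin diagrams}&n&\text{conditions}&\text{period of }(c_k)\\ \hline\hline
1& q\e{1}q' &&&(0)\\
2& q\e{q^{-1}}q &&q\ne1&(1)\\
3& q\e{q^{-1}}-1\e{q}-1\e{q^{-1}}q &&q^2\ne1&(1)\\
4& q\e{q^{-2}}q^2 &&q^2\ne1&(2,1)\\
5& q\e{q^{-2}}-1\e{q^2}-q^{-1} &&q^4\ne1&(2,1)\\
6& q\e{q^{-1}}\z\e{\z^{-1}q}\z q^{-1} &3&q^3\ne1&(1,2)\\
7& \z\e{-\z}-1\e{-\z^{-1}}\z^{-1} &3&p\ne2,3&(2,1)\\
8& -1\e{\z}-\z^2\e{\z^3}-\z^{-2}\e{-\z^{-1}}-1\e{-\z}\z^3\e{\z^{-1}}-1 &12&p\ne2,3&(1,2,2,1,3)\\
9& -\z^{-1}\e{-\z^3}-1\e{\z^3}-\z^2\e{\z}-\z^2\e{\z^3}-1\e{-\z^3}-\z^{-1} &12&p\ne2&(3,1,2,2,1)\\
10& -\z^2\e{\z}-1\e{\z^{-1}}\z^3\e{\z^{-2}}-\z &9&p\ne3&(4,1,2,2,2,1)\\
11& q\e{q^{-3}}q^3 &&q^2,q^3\ne1&(3,1)\\
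12& \z\e{-\z}-1\e{-\z^{-1}}\z^2\e{\z}\z^{-1} &8&p\ne2&(3,1)\\
13& \z\e{\z^{-5}}-1\e{\z^5}-\z^{-4}\e{-\z^{-1}}\z^6\e{\z}\z^{-1} &24&p\ne2&(5,1,2,3,1,3,2,1)\\
14& \z\e{\z^2}-1\e{\z^{-2}}-\z^{-2} &5&p\ne5&(3,1,4,1)\\
15& \z\e{\z^{-3}}-1\e{\z^3}-\z^{-2}\e{-\z^3}-1\e{-\z^{-3}}-\z &20&p\ne2&(3,1,4,1)\\
16& -\z\e{-\z^{-3}}\z^5\e{-\z^{-2}}-1\e{-\z^2}\z^3\e{-\z^4}-\z^{-4} &15&&(3,2,1,4,1,4,1,2)\\
17& -\z\e{-\z^{-3}}-1\e{-\z^3}-\z^{-2} &7&p\ne7&(3,1,5,1)\\
18& -\z\e{-1}\z^{-1}\e{-\z}-1\e{-\z^{-1}}1\e{-\z}-1\e{-\z^{-1}}\z\e{-1}-\z^{-1} &3&p=7&(3,2,1,6,1,2)\\ \hline
\end{array}$
\end{table}

\begin{Remark}
This is \cite[Theorem~5.1]{WH}. Table~\ref{list} arises from Table~5.6 there by gluing the diagrams of each row. Tables~5.1--5.5 there are its restrictions to the individual characteristics, and Table~5.7 shows the exchange graphs just described. The rows have the same numbers, apart from the following.
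\begin{itemize}
\item For $p=3$, rows $6,9,13,16$ give the rows $6',9',13',16'$ of \cite{WH}. In the last two, replace $\z$ by $-\z$ and by $\z^2$, respectively.
\item For $p=5$, rows $15,16$ give the rows $15',16''$.
\item The value $q=-\z^{-1}$ in row~$6$ gives the rows $6''$ and $6'''$.
\item For $p=2$, row~$7$ of \cite{WH} is the case $q=\z$ of row~$5$.
\end{itemize}
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{main}]
(1)$\Leftrightarrow$(3). This follows from Theorem~\ref{general} and Proposition~\ref{finite}.

\smallskip
(2)$\Rightarrow$(3). Take the integers $c_k$ from the last column. Every inner vertex of a row satisfies \eqref{B}, and outside rows $7$ and $8$ both outer vertices satisfy (A). These conditions are read off from the table using only the stated restrictions and the order of $\z$.

For example, in row~$16$ the order of $\z$ is $15$, $5$ or $3$. In each case $N(-\z)\geq 6$, $N(\z^5)=3$ and $N(\z^3)=5$. At the inner vertices the numbers $r_k^{c_k+1}$ are $-\z^{-6},\z^4,-\z^5$, and none of them is $1$. The products of adjacent edge labels are $\z^{10},1,\z^6$. The last equation of \eqref{B} reads
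\[
(-\z)\z^5(-\z^{-3})^2=-1,\qquad \z^5(-1)(-\z^{-2})=\z^3,\qquad(-1)\z^3(-\z^2)^4=-\z^{-4}.
\]

In row~$7$ the outer vertices satisfy (B), and \eqref{reflect} leaves the adjacent diagram unchanged. So outside row~$8$ the chain is obtained by reflecting the row repeatedly in its ends. In row~$8$, equations \eqref{B} also hold when the two outer vertices are identified, so the chain is the periodic repetition of the row. In all cases $M$ admits all reflections, and $(c_k)$ has the stated period. Each period contracts to $(0)$ or $(1)$:
\begin{gather*}
(3,2,1,6,1,2)\to(3,1,4,1)\to(1,2)\to(0),\qquad (4,1,2,2,2,1)\to(2,1),\\
(3,1,5,1)\to(1,3)\to(1),\\
(5,1,2,3,1,3,2,1)\to(3,1,2,2,1)\to(1),\qquad(3,2,1,4,1,4,1,2)\to(3,1,2,2,1).
\end{gather*}
Hence $\cW(M)$ is finite by Lemma~\ref{contract} and Proposition~\ref{finite}.

The points of $\cC_s(M)$ are the diagrams of the chain, and $R_1,R_2$ act on them as involutions. So the exchange graph is a path or a cycle. Outside row~$8$ the reflections in the outer vertices fix $\cD_1$ and $\cD_d$. The reflection in an inner vertex changes the edge label, except in row~$6$ with $q=-\z^{-1}$, where $\cD_1=\cD_2$. With this exception, $\cD_1,\dots,\cD_d$ therefore run once through a path. In row~$8$ the five edge labels are distinct, no diagram is symmetric, and a shift by five steps acts as $\tau$. This gives the cycle of length ten.

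\smallskip
(3)$\Rightarrow$(2). Assume that $M$ admits all reflections and that $\cD$ does not occur in the table. By the previous part, no diagram of the chain occurs there. By Proposition~\ref{finite}, it suffices to show that $(c_k)$ is not of finite type. We do this by verifying the hypotheses of Lemma~\ref{twice}, except for one family which is treated in Step~6.

\smallskip
\emph{Step 1. Ears.} All $c_k$ are positive, since $c_k=0$ gives row~$1$. An ear $k$ either is a mirror with $q_k=r_k^{-1}$, or has $q_k=-1$ and $r_k^2\ne1$. Thus two adjacent ears would give row~$2$ or~$3$.

\smallskip
\emph{Step 2. Critical indices.} Let $k$ be critical. Reversing the chain if necessary, let $k+1$ be an ear. Put $x=q_k$ and $r=r_k$.

Suppose that $c_k=3$ and $k$ is not a mirror. By \eqref{B},
\[
p\ne2,\qquad x^2=-1,\qquad r^4\ne1,\qquad r_{k-1}=-r^{-1},\qquad q_{k-1}=q_{k+1}xr^3.
\]
If both ears $k\pm1$ were mirrors, then $1=q_{k-1}r_{k-1}=-xr$, contrary to $r^4\ne1$. So we may assume that $q_{k+1}=-1$. As $k-1$ is an ear, $xr^2=1$ or $xr^3=1$. In the first case $(x,r,-1)$ occurs in row~$12$ with $\z=-r^{-1}$. In the second case $\z=r^{-1}$ has order $12$, and $(x,r,-1)$ occurs in row~$8$. Both are excluded.

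If $c_k=2$ and $k$ is a mirror, we get row~$4$ or~$5$. So only two possibilities remain:
\[
\text{(I)}\quad c_k=2,\ \ \Phi_3(x)=0,\ \ r^3\ne1;\qquad\qquad
\text{(II)}\quad c_k=3,\ \ k\text{ is a mirror},\ \ r=x^{-3}.
\]
If the ear $k+1$ were a mirror, these would give rows $6$ and $11$. Hence $r^2\neq1$, and from $k$ onward the chain reads
\[
x\e{-y/x}-1\e{-x/y}y,\qquad\text{where } y=-xr.
\]
In case (II) we have $y=-x^{-2}$. In both cases
\begin{equation}\label{nondeg}
x\ne-1,\qquad y\ne\pm x,\qquad xy\ne-1,\qquad y^3\ne-1.
\end{equation}
Indeed, the first three say that $N(x)>2$, $r^2\ne1$ and $x^2r\ne1$. The last holds because $y^3=-r^3$ in (I) and $y^3=-r^2$ in (II).

\smallskip
\emph{Step 3. Six equations.} We claim that none of the equations
\begin{equation}\label{six}
xy^2=-1,\quad xy^3=-1,\quad xy^4=-1,\qquad \Phi_3(y)=0,\quad\Phi_4(y)=0,\quad\Phi_5(y)=0
\end{equation}
holds. Together with $\Phi_3(x)=0$ in case (I), or with $y=-x^{-2}$ in case (II), each of them places the three vertices $x,-1,y$ in a row of Table~\ref{list}:
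\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l||c|c|l||c|c|l}
&\multicolumn{3}{c||}{\text{(I)}}&\multicolumn{3}{c}{\text{(II)}}\\
&\text{row}&\z&(x,y)&\text{row}&\z&(x,y)\\ \hline
xy^2=-1&9&-1/y&(-\z^2,-\z^{-1})&\multicolumn{3}{c}{\text{impossible, as } xy^2=r}\\
xy^3=-1&10&-x/y&(\z^3,-\z^2)&14&x&(\z,-\z^{-2})\\
xy^4=-1&13&y&(-\z^{-4},\z)&17&-x&(-\z,-\z^{-2})\\
\Phi_3(y)=0&7&x&(\z,\z^{-1})&9&-1/x&(-\z^{-1},-\z^2)\\
\Phi_4(y)=0&8&-y/x&(-\z^2,\z^3)&12&x&(\z,\z^2)\\
\Phi_5(y)=0&16&y^2/x&(\z^5,\z^3)&15&x&(\z,-\z^{-2})
\end{array}
\]
For row~$7$ we used $y\neq x$. In rows $14$ and $17$ the equation says that $\z^5=1$ and $\z^7=1$, respectively, and $\z\ne1$ since $x\ne\pm1$. In the other rows $\Phi_n(\z)=0$ follows from
\[
\Phi_8(t)=\Phi_4(t^2),\quad\Phi_9(t)=\Phi_3(t^3),\quad\Phi_{12}(t)=\Phi_3(-t^2),\quad\Phi_{20}(t)=\Phi_5(-t^2),\quad\Phi_{24}(t)=\Phi_3(-t^4),
\]
and from the fact that $\Phi_{15}$ is the greatest common divisor of $\Phi_3(t^5)$ and $\Phi_5(t^3)$ over any field.

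It remains to consider the characteristics excluded in these rows. For row~$8$ with $p=3$ the equation is that of row~$9$, and for row~$15$ with $p=2$ it is that of row~$14$. Every other excluded characteristic forces $y^3=-1$ or $y=x$, contrary to \eqref{nondeg}. This proves the claim.

\smallskip
\emph{Step 4. The vertex behind the ear.} Suppose that $c_{k+2}=m(y,-x/y)\le5$. Then $xy^j=-1$ for some $-1\le j\le4$, or $(j)_y=0$ for some $2\le j\le6$. We have $(4)_y=(1+y)\Phi_4(y)$ and $(6)_y=(1+y^3)\Phi_3(y)$. So by \eqref{nondeg} one of the equations \eqref{six} holds, a contradiction. Thus $c_{k+2}\ge6$. In case (II) also $c_{k-2}\ge6$, because $k$ is a mirror.

\smallskip
\emph{Step 5. The other neighbor in case \textup{(I)}.} By \eqref{B}, $q_{k-1}=u:=-y^2/x$ and $r_{k-1}=-1/y$. If $c_{k-1}=m(u,-1/y)\le3$, then one of the equations in the first line below holds. Since $x^3=1$, they are equivalent to those in the second line.
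\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c|c}
1=-y&u=-y&u^2=-y&u^3=-y&u=-1&u=x&u=x^2&u^2=-1\\ \hline
y=-1&y=x&xy^3=-1&y^5=1&y=\pm x^2&xy^2=-1&y^2=-1&xy^4=-1
\end{array}
\]
By \eqref{nondeg} and Step~3, only $y^5=1$ is possible, and then $y=1$ because $\Phi_5(y)\ne0$.

Consequently Lemma~\ref{twice} shows that $(c_k)$ is not of finite type, unless some critical index is of type (I) with $y=1$.

\smallskip
\emph{Step 6. Case \textup{(I)} with $y=1$.} The conditions $y^3\ne-1$, $y\ne x$ and $\Phi_5(y)\ne0$ give $p\ge7$. By \eqref{B}, from $k-1$ onward the chain reads
\[
-x^{-1}\e{-1}x\e{-x^{-1}}-1\e{-x}1\e{-x^{-1}}-x^{p-1}.
\]
The first vertex is a mirror, and the first four integers are $3,2,1,p-1$. For $p=7$ this lies in row~$18$ with $\z=x^{-1}$. Hence $p\ge11$.

If $p\equiv1\pmod3$, then the last label is $-1$. The last diagram is then the reverse of the preceding one, with $x^{-1}$ in place of $x$. So the chain returns in the same way to the mirror $-x$, and $(c_k)$ is
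\[
(3,2,1,p-1,1,2)\to(3,1,p-3,1)\to(1,p-5)\to(p-7).
\]
If $p\equiv2\pmod3$, then the last label is $-x$. This vertex is a mirror and an ear, and $(c_k)$ is
\[
(3,2,1,p-1,1,p-1,1,2)\to(3,1,p-3,p-3,1)\to(1,p-4,p-4)\to(p-5).
\]
In both cases the final constant is at least $2$. By Lemma~\ref{contract}, $(c_k)$ is not of finite type.
\end{proof}

\begin{Remark}
The two sequences in Step~6 contract to $(0)$ for $p=7$ and $p=5$, where they belong to rows $18$ and $16$, respectively. The proof also works in characteristic zero, with $N(1)=\infty$. Step~6 is then void, because the vertex labeled $1$ admits no reflection, and rows $1$--$17$ give the classification of \cite{H08}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AS} Andruskiewitsch N., Schneider H.-J., Pointed Hopf algebras, in New Directions in Hopf Algebras, \emph{Math. Sci. Res. Inst. Publ.}, Vol.~43, Cambridge University Press, 2002, 1--68.

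\bibitem{CC} Conway J.H., Coxeter H.S.M., Triangulated polygons and frieze patterns, \emph{Math. Gaz.} \textbf{57} (1973), 87--94, 175--183.

\bibitem{Cu} Cuntz M., On subsequences of quiddity cycles and Nichols algebras, arXiv:1610.02243.

\bibitem{CH} Cuntz M., Heckenberger I., Weyl groupoids of rank two and continued fractions, \emph{Algebra Number Theory} \textbf{3} (2009), 317--340, arXiv:0807.0124.

\bibitem{H06} Heckenberger I., The Weyl groupoid of a Nichols algebra of diagonal type, \emph{Invent. Math.} \textbf{164} (2006), 175--188.

\bibitem{H08} Heckenberger I., Rank 2 Nichols algebras with finite arithmetic root system, \emph{Algebr. Represent. Theory} \textbf{11} (2008), 115--132, arXiv:math/0412458.

\bibitem{H09} Heckenberger I., Classification of arithmetic root systems, \emph{Adv. Math.} \textbf{220} (2009), 59--124.

\bibitem{HS10} Heckenberger I., Schneider H.-J., Root systems and Weyl groupoids for Nichols algebras, \emph{Proc. Lond. Math. Soc.} \textbf{101} (2010), 623--654, arXiv:0807.0691.

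\bibitem{HS13} Heckenberger I., Schneider H.-J., Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid, \emph{Israel J. Math.} \textbf{197} (2013), 139--187, arXiv:0909.0293.

\bibitem{HS20} Heckenberger I., Schneider H.-J., Hopf algebras and root systems, \emph{Mathematical Surveys and Monographs}, Vol.~247, Amer. Math. Soc., 2020.

\bibitem{Kh} Kharchenko V.K., A quantum analog of the Poincar\'e--Birkhoff--Witt theorem, \emph{Algebra and Logic} \textbf{38} (1999), 259--276.

\bibitem{Ni} Nichols W.D., Bialgebras of type one, \emph{Comm. Algebra} \textbf{6} (1978), 1521--1552.

\bibitem{Ro} Rosso M., Quantum groups and quantum shuffles, \emph{Invent. Math.} \textbf{133} (1998), 399--416.

\bibitem{WH} Wang J., Heckenberger I., Rank 2 Nichols algebras of diagonal type over fields of positive characteristic, \emph{SIGMA} \textbf{11} (2015), 011, 24~pages, arXiv:1407.6817.

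\end{thebibliography}

\end{document}
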